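\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,hyperref}

\title{Optimal constants for the existence of quasi-arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\newcommand{\eps}{\epsilon}
\newcommand{\del}{\delta}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{abstract}
We show that any arc in a complete, $N$-doubling, $L$-linearly connected
metric space can be straightened to a local quasi-arc with constant
$O(L\log(2L)\log N)$, and that this order is optimal. Without doubling,
two points need not be joined by a quasi-arc, even in a compact subset of
Hilbert space.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Tukia~\cite{Tuk} says that arcs in a complete, doubling,
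linearly connected metric space can be approximated by local quasi-arcs,
with constants that depend only on the doubling constant $N$ and the
connectivity constant $L$. Tukia worked with subsets of $\R^n$.
Mackay~\cite{Mac} gave a short proof for metric spaces, from which one can
read off a quasi-arc constant $\exp(N^{O(\log 2L)})$. In this paper we find
the true order of the constants.

The theorem has been used to find hyperbolic planes in groups~\cite{BK} and
to bound conformal dimension~\cite{MacC}. Later versions produce
quasi-circles through given points~\cite{MacQ}, quasi-arcs that avoid
obstacles~\cite{MS} and, under stronger hypotheses on the space,
bi-Lipschitz arcs~\cite{HVZ}. We do not know of earlier work that decides
whether the quasi-arc constant must depend on $N$ at all, or whether it can
be taken linear in $L$.

We first fix terminology. Balls are closed, logarithms are to base $2$, and
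$C$ and $c$ denote positive absolute constants. A metric space $(X,d)$ is
\emph{$N$-doubling} if each ball of radius $r$ lies in a union of at most $N$
balls of radius $r/2$. If $X$ is also complete, its balls are compact. It is
\emph{$L$-linearly connected} if any two points $x,y$ lie in a continuum
(a compact connected set) of diameter at most $Ld(x,y)$.

Write $A[x,y]$ for the subarc of an arc $A$ with endpoints $x$ and $y$.
We call $A$ an \emph{$\eps$-local $\lambda$-quasi-arc} if
$\diam A[x,y]\le\lambda d(x,y)$ whenever $d(x,y)\le\eps$, and a
\emph{$\lambda$-quasi-arc} if this holds for all $x,y\in A$. As
in~\cite{Mac}, an arc $J$ \emph{$\eps$-follows} $A$ if there is a map
$\phi:J\to A$, possibly discontinuous, that takes endpoints to endpoints and
is such that each $J[x,y]$ lies in the $\eps$-neighborhood of
$A[\phi(x),\phi(y)]$. For $L\ge1$ and $N\ge2$ put
\[
 \Theta=\Theta(L,N)=L\,\log(2L)\,\log N .
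\]

\begin{thm}\label{thm-main}
Let $X$ be a complete, $N$-doubling, $L$-linearly connected metric space,
let $A\subset X$ be an arc and let $\eps>0$. Then some arc $J$ with the same
endpoints $\eps$-follows $A$ and is an $\alpha\eps$-local
$\lambda$-quasi-arc, where $\lambda=C\Theta$ and $\alpha=1/(C\Theta)$.
\end{thm}

\begin{cor}\label{cor-main}
Any two distinct points of such a space are joined by a
$C\Theta$-quasi-arc.
\end{cor}

Neither constant can be improved, even at the expense of the other.

\begin{thm}\label{thm-sharp}
There is an absolute constant $N_0$ such that the following hold for all
$L\ge1$ and $N\ge N_0$.
\begin{enumerate}
\item Some compact, $N$-doubling, $L$-linearly connected space contains two
points that are not joined by any $\lambda$-quasi-arc with
$\lambda<c\Theta$.
\item If the conclusion of Theorem~\ref{thm-main} holds for all $X$, $A$ and
$\eps$ with some pair $(\lambda,\alpha)$, then $\lambda\ge c\Theta$ and
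$\alpha\le C/\Theta$.
\end{enumerate}
\end{thm}

Subsets of an $n$-dimensional normed space are $5^n$-doubling, so for closed
subsets of $\R^n$ Corollary~\ref{cor-main} gives the constant
$CnL\log(2L)$. This is sharp when $L\ge n\ge3$. In particular, no bound that
is linear in $L$ holds in $\R^3$.

\begin{thm}\label{thm-euclid}
If $L\ge n\ge3$, then some compact $L$-linearly connected subset of
Euclidean $\R^n$ contains two points that are not joined in it by any
$\lambda$-quasi-arc with $\lambda<cnL\log L$.
\end{thm}

Finally, the doubling hypothesis cannot be dropped.

\begin{thm}\label{thm-hilbert}
For each $L>1$, some compact $L$-linearly connected subset of Hilbert space
contains two points that are not joined in it by a $\lambda$-quasi-arc for
any $\lambda$.
\end{thm}

Like Tukia and Mackay, we prove Theorem~\ref{thm-main} by straightening an
arc repeatedly and taking a limit. The new ingredient is the straightening
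step (Proposition~\ref{prop-step}). It treats a whole range of scales at
once, and the scale at which it stops varies from point to point. We prove
it in Section~\ref{sec-step} by minimizing a cost over chains of balls. The
idea of charging a chain a power of its distance from a given arc was used,
at a single scale, by Wildrick~\cite[Proposition~4.3]{Wil}. The examples are
finite graphs, which we build in Section~\ref{sec-graphs} and embed in normed
spaces in Section~\ref{sec-embed}.

\section{Main Results}\label{sec-main}

A change of metric will reduce Theorem~\ref{thm-main} to the following
situation:
\begin{equation}\label{eq-setting}
 \text{$X$ is complete and $N$-doubling, and every ball in $X$ is connected.}
\end{equation}
For such a space we set $p=4\lceil\log N\rceil$ and $\Lambda=100p$. Thus
$N^4\le2^p$ and $\Lambda\ge400$.

A \emph{chain} from $a$ to $b$ is a sequence $\cK=(K_1,\dots,K_n)$ of
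continua such that $a\in K_1$, $b\in K_n$ and consecutive terms meet. Let
$\cK[k,m]$ be the union of the $K_j$ with $j$ between $k$ and $m$ inclusive,
in either order. A \emph{gauge} is a $1$-Lipschitz function
$s:X\to(0,\infty)$. A chain $\cK'$ \emph{$s$-follows} $\cK$ if there is a
non-decreasing map $\pi$ between their index sets with
$d(x,K_{\pi(k)})\le s(x)/20$ for all $k$ and all $x\in K'_k$.

\begin{prop}\label{prop-step}
There is an absolute constant $C_0\ge1$ with the following property. Assume
\eqref{eq-setting}, let $s$ be a gauge and let $\cK$ be a chain from $a$ to
$b$. Then there are a gauge $s'\le s/100$ and a chain $\cK'$ from $a$ to $b$
that $s$-follows $\cK$, such that for all $x\in K'_k$ and $y\in K'_m$,
\begin{align}
 d(x,y)\le s'(x)&\implies \diam\cK'[k,m]\le C_0s'(x),\label{eq-low}\\
 d(x,y)\le \frac{s(x)}{C_0\Lambda}&\implies
 \diam\cK'[k,m]\le C_0\Lambda d(x,y)+C_0s'(x).\label{eq-mid}
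\end{align}
\end{prop}

There is no factor $\Lambda$ in \eqref{eq-low}. Because of this, the
proposition can be iterated without the constants deteriorating.

\begin{lem}\label{lem-limit}
Assume \eqref{eq-setting}, let $\cK$ be a chain from $a$ to $b\ne a$ and let
$\eps>0$. Then there are an $\frac{\eps}{4C_0\Lambda}$-local
$12C_0^2\Lambda$-quasi-arc $J$ from $a$ to $b$, and a non-decreasing map $i$
from $J$ to the index set of $\cK$, such that $d(x,K_{i(x)})\le\eps/10$ for
all $x\in J$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm-main} and Corollary~\ref{cor-main}]
Let $d^*(x,y)$ be the least diameter of a continuum containing $x$ and $y$;
the minimum exists because balls are compact. This is the usual diameter
metric, and $d\le d^*\le Ld$. A continuum has the same diameter in both
metrics, so $d^*$-balls are connected. Moreover $d^*$ is
$N^{\lceil\log 2L\rceil}$-doubling. Hence $(X,d^*)$ satisfies
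\eqref{eq-setting}, with $\Lambda\le C\log(2L)\log N$.

Let $a,b$ be the endpoints of $A$. Cut $A$ into consecutive subarcs
$K_1,\dots,K_n$ of diameter at most $\eps/2$, and apply
Lemma~\ref{lem-limit} in $(X,d^*)$. For the metric $d$, the resulting arc $J$
is an $\frac{\eps}{4C_0\Lambda L}$-local $12C_0^2\Lambda L$-quasi-arc. Let
$\phi$ fix $a$ and $b$, and send any other $x\in J$ to the initial point of
$K_{i(x)}$. Then $\phi$ is monotone and moves points by less than $\eps$, so
$J$ $\eps$-follows $A$.

For the corollary, recall that $X$ is arcwise connected (see~\cite{Mac}).
Join the two points by any arc $A$ and take $\eps=\diam A$. Then
$\diam J\le3\eps$, so $J$ is a $\max\{\lambda,3/\alpha\}$-quasi-arc.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-limit}]
Starting from $\cK^0=\cK$ and $s_0\equiv\eps$, apply
Proposition~\ref{prop-step} repeatedly to get chains $\cK^n$ and gauges
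$s_n$. Fix $q\ge1$ and $x\in K^q_k$. The maps $\pi$ send $k$ to an index of
each $\cK^n$, $n\le q$. In the corresponding continua choose points
$x_q=x,x_{q-1},\dots,x_0$ with $d(x_{n+1},x_n)\le s_n(x_{n+1})/20$. Then
$d(x,x_n)\le\frac{21}{20}d(x,x_{n+1})+\frac1{20}s_n(x)$, so downward
induction gives
\begin{equation}\label{eq-drift}
 d(x,x_n)\le s_n(x)/10 .
\end{equation}

Now let $y\in K^q_m$ and $z\in K^q_j$ with $j$ between $k$ and $m$, and
define $y_n$ and $z_n$ in the same way. We claim that if
$u=d(x,y)\le\eps/(2C_0\Lambda)$, then
\begin{equation}\label{eq-almost}
 d(x,z)\le 6C_0^2\Lambda\,u+2C_0100^{-q}\eps .
\end{equation}
Let $n\in\{1,\dots,q\}$ be largest with $u\le s_{n-1}(x)/(2C_0\Lambda)$. By
\eqref{eq-drift}, $d(x_n,y_n)\le\frac{11}{10}u+\frac15s_n(x)$. If
$u\le s_n(x)/2$, this is at most $s_n(x_n)$, and \eqref{eq-low} applies in
$\cK^n$. Otherwise it is at most $\frac32u\le s_{n-1}(x_n)/(C_0\Lambda)$, and
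\eqref{eq-mid} applies. In both cases
$d(x_n,z_n)\le\frac32C_0\Lambda u+\frac{11}{10}C_0s_n(x)$. Since
$d(x,z)\le d(x_n,z_n)+\frac15s_n(x)+\frac1{10}d(x,z)$, we get
\[
 d(x,z)\le2C_0\bigl(\Lambda u+s_n(x)\bigr).
\]
If $n<q$ then $s_n(x)<2C_0\Lambda u$, and if $n=q$ then
$s_n(x)\le100^{-q}\eps$. This proves \eqref{eq-almost}.

By \eqref{eq-drift} the continua $\bigcup\cK^q$ lie in a compact set, so a
subsequence converges in the Hausdorff metric to a continuum $J\ni a,b$. For
each $x\in J$ choose indices $k_q(x)$ and points of $K^q_{k_q(x)}$ that
converge to $x$, using the first index for $a$ and the last for $b$. Fix a
non-principal ultrafilter on the subsequence, and write $x\preceq y$ if
$k_q(x)\le k_q(y)$ for almost all $q$. This relation is transitive, and any
two points are comparable. If $z$ is between $x$ and $y$ for $\preceq$, then
\eqref{eq-almost} gives
\begin{equation}\label{eq-order}
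 d(x,y)<\eps/(2C_0\Lambda)\implies d(x,z)\le6C_0^2\Lambda\,d(x,y).
\end{equation}
Taking $y=x$ shows that $\preceq$ is a total order. By \eqref{eq-order}, for
each $z$ the sets $\{x:x\prec z\}$ and $\{x:z\prec x\}$ are open in $J$. Thus
every $z\ne a,b$ separates $a$ from $b$. A non-degenerate metric continuum
with at most two non-cut points is an arc
\cite[Theorems 2-18 and 2-27]{HY}. So $J$ is an arc from $a$ to $b$, and
$\preceq$ is its natural order.

The quasi-arc estimate now follows from \eqref{eq-order}. Let $i(x)$ be the
index of $\cK^0$ to which $k_q(x)$ is sent for almost all $q$. This map is
non-decreasing, and \eqref{eq-drift} gives $d(x,K_{i(x)})\le\eps/10$.
\end{proof}

\section{Weighted chains and the proof of Proposition~\ref{prop-step}}
\label{sec-step}

Assume \eqref{eq-setting} throughout this section. We shall replace $\cK$ by
a H\"older path $\gamma$ and consider chains of balls that shadow $\gamma$.
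Each ball pays for its distance from $\gamma$, and the chain pays a toll for
each part of $\gamma$ that it uses. The tolls make it profitable to cut off
large loops. We begin with a standard subdivision argument.

\begin{lem}\label{lem-holder}
If $R>0$ and $d(x,y)\le R$, there is a path $\gamma$ from $x$ to $y$, defined
on an interval of length $(10R)^p$, with
$d(\gamma(t),\gamma(t'))\le|t-t'|^{1/p}$.
\end{lem}

\begin{proof}
The ball $B(x,R)$ is connected and is covered by $N^2\le2^p$ balls of radius
$R/4$. So we can go from $x$ to $y$ inside it in exactly $2^p$ steps of size
at most $R/2$. Repeat this for each step, with $R/2$ in place of $R$, and so
on. At stage $k$ this defines $\gamma$ on $2^{-pk}\mathbb Z\cap[0,1]$.
Consecutive points are at most $2^{-k}R$ apart, and all points inserted later
between them lie within $2^{1-k}R$ of the first one. Hence
$2^{-p(k+1)}<|t-t'|\le2^{-pk}$ implies
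$d(\gamma(t),\gamma(t'))\le5\cdot2^{-k}R\le10R|t-t'|^{1/p}$. Extend $\gamma$
by completeness and rescale its domain.
\end{proof}

\subsection*{The reference path}
Let $s$ and $\cK$ be as in the proposition. Let $\kappa\le10^{-4}$ be a power
of $2$, an absolute constant to be fixed below. Choose a maximal subset of
$\bigcup\cK$ whose distinct points satisfy
$d(y,y')>\kappa\max\{s(y),s(y')\}$. It is finite, and the balls
$B(y,2\kappa s(y))$ cover $\bigcup\cK$.

Since each $K_i$ is connected, some of these balls form a chain from $a$ to
$b$ in which the $\beta$th ball meets $K_{i(\beta)}$, with $i(\beta)$
non-decreasing. After erasing loops, their centers $y_\beta$ are distinct.
Pick a point in each intersection of consecutive balls, and join $a$, these
points and $b$ in order, using Lemma~\ref{lem-holder} with
$R=4\kappa s(y_\beta)$. We obtain a path $\gamma$ from $a$ to $b$ whose domain
is a union of consecutive intervals $I_\beta$ of length
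$(40\kappa s(y_\beta))^p$, with the H\"older estimate on each $I_\beta$. As
$\gamma(I_\beta)\subset B(y_\beta,42\kappa s(y_\beta))$, for $t\in I_\beta$ we
have
\begin{equation}\label{eq-ref}
 |I_\beta|^{1/p}\ge20\kappa\,s(\gamma(t)),\qquad
 d(\gamma(t),K_{i(\beta)})\le s(\gamma(t))/100 .
\end{equation}

A \emph{dyadic interval} is a closed interval obtained from some $I_\beta$ by
zero or more bisections. The \emph{toll} of a dyadic interval $I$ is the
point mass of size $|I|^2$ at $\gamma(\min I)$. For a finite positive measure
$\mu$ on $X$ put
\[
 \|\mu\|=\sup_{x\in X}\ s(x)^p\int\psi_x^{-3p}\,d\mu,
 \qquad\text{where }\psi_x(y)=s(x)+d(x,y).
\]
Note that $\psi_x$ is $1$-Lipschitz and $\psi_x\ge s$.

Let $\mu_0$ be the sum of all tolls. We claim that $\|\mu_0\|\le(C\kappa)^p$.
The tolls from $I_\beta$ have total mass $2(40\kappa s(y_\beta))^{2p}$, and
$\psi_x\ge\psi_x(y_\beta)/2$ on their support. Given $x$, sort the points
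$y_\beta$ according to the integers $i,j\ge0$ for which
\[
 2^i\le\psi_x(y_\beta)/s(x)<2^{i+1},\qquad
 2^{i-j}<s(y_\beta)/s(x)\le2^{i-j+1}.
\]
By separation and doubling, at most
$N^{j+2+\log(1/\kappa)}\le(2^{j+2}/\kappa)^p$ points belong to a given pair
$(i,j)$. Therefore
\[
 \|\mu_0\|\le2^{3p+1}\sum_{i,j\ge0}(2^{j+2}/\kappa)^p
 (80\kappa2^{i-j})^{2p}\,2^{-3pi}\le(C\kappa)^p .
\]
We fix $\kappa$ so that $\|\mu_0\|\le\frac12100^{-2p}$.

\subsection*{The minimization}
Let $f>0$ be small. Choose a finite set $T$ of \emph{labels} in the domain of
$\gamma$ that contains the endpoints of each $I_\beta$, has consecutive
elements at most $f^p$ apart, and has $O(f^{-p})$ elements as $f\to0$.

A \emph{labelled chain} is a chain of balls $B_k=B(x_k,r_k)$, $r_k\ge0$, from
$a$ to $b$, together with a non-decreasing sequence of labels $t_k\in T$. The
\emph{deviation} and \emph{weight} of $B_k$ are
\[
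 h_k=f+r_k+d(x_k,\gamma(t_k)),\qquad
 w_k=\bigl(h_k\max\{h_k,\Lambda r_k\}\bigr)^p .
\]
The measure $\mu$ of the labelled chain is the sum of the point masses $w_k$
at $x_k$ and of the tolls of those dyadic intervals that contain at least one
$t_k$. We call the chain \emph{admissible} if $\|\mu\|\le100^{-2p}$. In that
case, taking $x=x_k$ in the definition of $\|\mu\|$ gives
\begin{equation}\label{eq-dev}
 h_k\le s(x_k)/100 .
\end{equation}

The balls $B(\gamma(t),f)$, $t\in T$, labelled by $t$, form a labelled chain.
Its total weight is $|T|(2\Lambda f^2)^p$, which tends to $0$ with $f$. Also
$s(x)^p\psi_x^{-3p}\le s^{-2p}$, which is bounded on the image of $\gamma$. So
we can fix $f$ for which this chain is admissible.

Choose an admissible chain for which the total mass $\mu(X)$ is least. To see
that one exists, note that $w_k\ge f^{2p}$, so along a minimizing sequence we
may take the number of balls and their labels to be constant. The centers and
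radii are bounded, since $100h_k\le s(\gamma(t_k))+h_k$ by \eqref{eq-dev}, and
all the conditions are closed. From now on $B_k$, $h_k$ and $\mu$ refer to
this minimizer, which will be our chain $\cK'$.

\begin{lem}\label{lem-exchange}
Suppose that another labelled chain has measure $\mu'\le\mu-\nu+\nu'$, where
$\nu$ and $\nu'$ are positive measures supported in a ball $B(y,\eta s(y))$
with $0\le\eta<1$. Then
\[
 \nu(X)\le\Bigl(\frac{1+\eta}{1-\eta}\Bigr)^{3p}\nu'(X).
\]
In particular, $\nu(X)\le(8/7)^p\nu'(X)$ if $\eta\le1/50$.
\end{lem}

\begin{proof}
On this ball $1-\eta\le\psi_x/\psi_x(y)\le1+\eta$, for every $x$. If the
inequality failed, we would have $\|\mu'\|\le\|\mu\|$ and $\mu'(X)<\mu(X)$,
contrary to minimality.
\end{proof}

\begin{lem}\label{lem-min}
The minimizer has the following properties.
\begin{enumerate}
\item $r_k\le4h_k/\Lambda$.
\item $h_{k\pm1}\ge(1-8/\Lambda)h_k$.
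\item If $|k-m|\ge3$, then $d(B_k,B_m)>h_k/\Lambda$.
\item If $|k-m|\ge3$ and $D=\Lambda d(B_k,B_m)\le\kappa s(x_k)$, then
$\cK'[k,m]\subset B(x_k,11D)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $\Lambda r_k>4h_k$. Since $B_k$ is connected, we can replace
it in the chain by at most $N^2\le2^{p/2}$ balls of radius $r_k/4$ that meet
it, all labelled $t_k$. Their centers lie within $5r_k/4\le s(x_k)/50$ of
$x_k$. Each has deviation at most $h_k+r_k/2\le\frac32h_k$, and so weight at
most $(\frac32h_k\cdot\frac38\Lambda r_k)^p=(\frac9{16})^pw_k$. As
$\sqrt2\cdot\frac9{16}\cdot\frac87<1$, this contradicts
Lemma~\ref{lem-exchange}.

(2) Giving $B_k$ the label $t_{k\pm1}$ keeps the labels monotone and adds no
toll. By Lemma~\ref{lem-exchange} with $\eta=0$, it cannot lower the
deviation of $B_k$. Hence $h_k\le h_{k\pm1}+2r_k$, and we apply (1).

For the remaining parts let $u=d(B_k,B_m)$, and choose $y\in B_k$ with
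$d(y,B_m)=u$. The \emph{shortcut} replaces all balls strictly between $B_k$
and $B_m$ by the single ball $B(y,u)$, labelled $t_k$. It adds no toll, and
the new ball has deviation at most $h_k+u$.

(3) Suppose that $u\le h_k/\Lambda$. Then the new ball has weight at most
$(1+1/\Lambda)^{2p}h_k^{2p}$. The shortcut removes the two balls next to $B_k$
in the direction of $B_m$. By (1), (2) and \eqref{eq-dev}, their centers lie
within $s(x_k)/\Lambda$ of $x_k$, as does $y$. Lemma~\ref{lem-exchange} and
(2) give
\[
 2(1-8/\Lambda)^{4p}\le
 \Bigl(\frac{1+1/\Lambda}{1-1/\Lambda}\Bigr)^{3p}(1+1/\Lambda)^{2p}
 \le(1-1/\Lambda)^{-8p}.
\]
As $\Lambda=100p$, the left side is at least $1.36$ and the right side is at
most $1/0.92$, a contradiction.

(4) By (3) we have $h_k,h_m<D$, so the new ball has weight at most
$(2D)^{2p}$. Since $20D\le s(x_k)/50$, Lemma~\ref{lem-exchange} shows that
\begin{equation}\label{eq-nogain}
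 \text{the shortcut removes no weight or toll of mass $\ge(3D)^{2p}$ from
 $B(x_k,20D)$.}
\end{equation}
In particular, $h_j\le3D$ whenever $j$ is between $k$ and $m$ and
$d(x_j,x_k)\le20D$. By (1), it suffices to show that $d(x_j,x_k)\le10D$ for
all $j$ between $k$ and $m$.

If this fails, take the offending index $j$ nearest to $k$. Applying (1) and
(2) to $B_j$ and its neighbor on the side of $B_k$, we get $h_j\le4D$ and
$d(x_j,x_k)\le11D$. Thus
\[
 6D<d(\gamma(t_j),x_k)\le15D .
\]
On the other hand $d(x_k,x_m)\le r_k+u+r_m\le D$, so $\gamma(t_k)$ and
$\gamma(t_m)$ lie in $B(x_k,2D)$.

By \eqref{eq-ref}, an interval $I_\beta$ containing $t_j$ has
$|I_\beta|^{1/p}\ge10\kappa s(x_k)\ge10D$. Since $2^{1/p}<4/3$, there is a
dyadic interval $I\ni t_j$ with $3D\le|I|^{1/p}\le4D$. Then
$\diam\gamma(I)\le4D$, so $I$ contains neither $t_k$ nor $t_m$, and it lies
strictly between them. The shortcut therefore removes the toll of $I$, which
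has mass at least $(3D)^{2p}$ and lies in $B(x_k,19D)$. This contradicts
\eqref{eq-nogain}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-step}]
Put $\pi(k)=i(\beta)$, where $\beta$ is least with $t_k\in I_\beta$. If
$x\in B_k$, then $d(x,\gamma(t_k))\le h_k\le s(x)/50$ by \eqref{eq-dev}.
Together with \eqref{eq-ref}, this shows that $\cK'$ $s$-follows $\cK$.
Define the gauge
\[
 s'(x)=\min\Bigl\{\frac{s(x)}{100},\
 \min_m\Bigl(\frac{h_m}{\Lambda}+d(x,B_m)\Bigr)\Bigr\}.
\]
Let $x\in B_k$ and $y\in B_m$. Parts (2) and (3) of Lemma~\ref{lem-min} give
$h_k/(2\Lambda)\le s'(x)\le h_k/\Lambda$.

If $|k-m|\le2$, then (1) and (2) give
$\diam\cK'[k,m]\le25h_k/\Lambda\le50s'(x)$. By (3), this case occurs whenever
$d(x,y)\le s'(x)$. If $|k-m|\ge3$ and $d(x,y)\le\kappa s(x)/(2\Lambda)$, then
(4) gives $\diam\cK'[k,m]\le22\Lambda d(x,y)$. So \eqref{eq-low} and
\eqref{eq-mid} hold with $C_0=2/\kappa$.
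\end{proof}

\section{Graphs and the proofs of Theorems~\ref{thm-sharp}
and~\ref{thm-euclid}}\label{sec-graphs}

Join the leaves of a binary tree in a row by long arcs. A quasi-arc that
crosses the resulting graph is forced up to the root. We amplify this effect
by substituting the graph into itself.

A \emph{template} is a finite connected graph $G$ with two \emph{feet} $a,b$,
a \emph{tip} $o$, an arc from $a$ to $b$ called the \emph{base}, and a
continuous \emph{height} function $h\ge0$ that is injective on each edge and
vanishes at the feet. A copy of \emph{scale} $u$ is obtained by multiplying
heights by $u$ and adding a constant. The template $G_0$ is the path $a,o,b$
with $h(o)=1$; it is its own base.

Given a template $G$ with tip at height $K$, and integers $H,R\ge2$, define
$G(H,R)$ as follows.
\begin{itemize}
\item For each binary word $v$ of length $|v|\le H$, take a vertex at height
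$(H-|v|)K$. List the words of length $H$ lexicographically as
$v_1,\dots,v_{2^H}$, and add vertices $v_0=a$ and $v_{2^H+1}=b$ at height $0$.
All these vertices are called \emph{junctions}.
\item For each word $v$ with $|v|<H$, attach a \emph{short} copy of $G$, of
scale $1$, with tip $v$ and with the two children of $v$ as feet.
\item For $0\le i\le2^H$, attach a \emph{long} copy of $G$, of scale $R$, with
feet $v_i,v_{i+1}$.
\end{itemize}
These $2^{H+1}$ copies meet only at junctions. The new feet are $a,b$, the new
tip is the empty word, and the new base is the union of the bases of the long
copies. Finally we divide all heights and scales by $R$. When we postpone this
division, we say that we use \emph{short units}.

Fix $M=2^q$ with $q\ge1$, and for $0\le j<q$ put
\[
 G_{j+1}=G_j(H_j,R_j),\qquad R_j=M/2^j,\qquad H_j=2R_j .
\]
The tip of $G_j$ has height $2^j$, and $\sum_jH_j=4M-4$. Hence $G_q$ has tip
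at height $M$, and has at most $2^{5M-1}$ edges. We shall also use the graphs
$G_0(H,R)$, which have $2^{H+2}$ edges; for these we put $M=R$. In every case,
the tips of the long copies have height $M$ in short units.

The \emph{cells} of one of these graphs $G$ are $G$ itself (of scale $1$), its
short and long copies, their short and long copies, and so on. A cell has
\emph{level} $j$ if it is built from $G_0$ in $j$ steps. The base of a cell of
scale $u$ is a union of bases of cells of any given lower level, all of scale
$u$ and with feet at the same height.

A \emph{gap of size $u$} is the pair of feet of a short cell of scale $u$. A
\emph{critical pair} is either a gap or the pair $\{a,b\}$, whose size is the
scale of $G$. Gaps lie at a single height.

\begin{lem}\label{lem-force}
Let $G$ be $G_q$ or $G_0(H,R)$, with a compatible metric $d$ for which $h$ is
$1$-Lipschitz. Let $J$ be an arc from $a$ to $b$ such that $\diam J[v,w]<Mu$
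whenever $\{v,w\}\subset J$ is a gap of size $u$. Then $J$ contains the tip.
\end{lem}

\begin{proof}
We show by induction on the level that a subarc of $J$ which lies in a cell
and joins its feet contains its tip. Level $0$ is clear. In a cell of higher
level, let $u$ be the scale of the short copies. Between consecutive junctions
the subarc stays in one copy. If this copy is short, the inductive hypothesis
shows that the two junctions are a word and its child. If it is long, the
subarc visits its tip, so this portion has diameter at least $Mu$.

Thus the junctions visited form a simple path $\Gamma$ in the union of the
binary tree and the row $v_0,v_1,\dots,v_{2^H+1}$. If $\Gamma$ contains both
children of a word $v$, then the portion between them crosses no long copy,
so it passes through $v$. Hence, if $\Gamma$ misses a word of length less than
$H$, it misses one of its children. If $\Gamma$ missed the root, it would miss
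a whole branch from the root to a leaf. This is impossible, since such a
branch separates $v_0$ from $v_{2^H+1}$.
\end{proof}

Call a compatible metric \emph{$t$-pinched} if $h$ is $1$-Lipschitz and each
critical pair of size $u$ has diameter at most $u/t$. Both $G_q$ and
$G_0(R^2,R)$ have tip at height $M$. So for these graphs, with a $t$-pinched
metric, Lemma~\ref{lem-force} shows that
\begin{equation}\label{eq-none}
 \text{no $\lambda$-quasi-arc with $\lambda<Mt$ joins $a$ to $b$.}
\end{equation}

Each of our graphs has a natural $1$-pinched metric. Give each subarc of an
edge a cost equal to the difference of the heights of its endpoints, and give
the base of each cell a cost equal to its scale. Let $\rho(x,y)$ be the
infimal total cost of a chain of such sets from $x$ to $y$. Locally $\rho$ is a
path metric, so it is compatible with the topology.

A map is $1$-Lipschitz for $\rho$ exactly when the image of each of these sets
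has diameter at most its cost. In particular, $h$ is $1$-Lipschitz. The union
of a chain has diameter at most its total cost, so by compactness $(G,\rho)$
is $1$-linearly connected. The part of an edge inside a ball of radius $r$ is
covered by two balls of radius $r/2$. Hence $(G_q,\rho)$ is $2^{5M}$-doubling
and $(G_0(H,R),\rho)$ is $2^{H+3}$-doubling.

This suffices when $L$ is bounded. For large $L$ we must pinch the gaps and
reduce the dimension at the same time. The next two propositions do so in
complementary ranges.

\begin{prop}\label{prop-coord}
For each integer $m\ge1$ there are $1$-Lipschitz maps
$\Phi:(G_q,\rho)\to\ell_\infty^k$ and $S:(G_q,\rho)\to\ell_\infty^{k'}$, with
$k+k'\le8M/m+4q+3$, such that:
\begin{enumerate}
\item $h$ is a coordinate of $\Phi$;
\item on each critical pair of size $u$, the map $\Phi$ is constant, and $S$
changes in just one coordinate, by $u$;
\item $\rho(x,y)\le2^{3m+11}\|\Phi(x)-\Phi(y)\|+\|S(x)-S(y)\|$ for all $x,y$.
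\end{enumerate}
The same holds for $G_0(H,R)$ with $k+k'\le2H/m+8$, if {\rm(2)} is required
only for gaps.
\end{prop}

\begin{prop}\label{prop-random}
Suppose that $n\ge3$ and
\begin{equation}\label{eq-large}
 \log t\ge4+\tfrac12(q+1)(q+2)+20M/(n-2).
\end{equation}
Then $G_q$ embeds in Euclidean $\R^n$ so that the induced metric $d$ is
$t$-pinched and satisfies $\rho/(240t)\le d\le4\rho$.
\end{prop}

\begin{proof}[Proof of Theorems~\ref{thm-sharp} and~\ref{thm-euclid}]
Let $L_0$ be a large absolute constant. If $L\le L_0$, then
Theorem~\ref{thm-sharp}(1) follows from \eqref{eq-none} for $(G_q,\rho)$, with
$q$ largest such that $2^{5M}\le N$. Theorem~\ref{thm-euclid} is trivial in
this range, for small $c$.

Now let $L>L_0$ and $n\ge3$. Put $t=L/1000$ and
$m=\lfloor\frac1{10}\log t\rfloor$, and let $M=2^q$ be the largest power of
$2$ not exceeding $\frac1{320}n\log t$. Then $20M/(n-2)\le\frac12\log t$ and
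$8M/m\le n/2$. We claim that either \eqref{eq-large} holds or
\begin{equation}\label{eq-small}
 8M/m+4q+3\le n .
\end{equation}
Indeed, if both fail then $\log t\le Cq^2$ and $n\le Cq$, so $2^q\le Cq^3$.
This bounds $q$ and hence $t$, which is impossible for large $L_0$.

If \eqref{eq-large} holds, use Proposition~\ref{prop-random}. If
\eqref{eq-small} holds, use the map $(\Phi,S/t)$ into $\ell_\infty^n$. As
$2^{3m+11}\le t$, it induces a $t$-pinched metric with
$\rho/(2t)\le d\le\rho$. If also $L\ge n$, then $2^{3m+11}\sqrt n\le t$, and the
map $(h,\Phi'/\sqrt n,S/t)$ into Euclidean $\R^n$ induces a $t$-pinched metric
with $\rho/(2t)\le d\le2\rho$. Here $\Phi'$ consists of the coordinates of
$\Phi$ other than $h$.

In each case we have an $L$-linearly connected subset of an $n$-dimensional
normed space for which \eqref{eq-none} holds, with $Mt\ge cnL\log L$. This
proves Theorem~\ref{thm-euclid}. Taking $n=\lfloor\log_5N\rfloor$ proves
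Theorem~\ref{thm-sharp}(1).

Let $(\lambda,\alpha)$ be as in Theorem~\ref{thm-sharp}(2). Taking
$\eps=\diam X/\alpha$ in the space from part (1) gives $\lambda\ge c\Theta$.
To bound $\alpha$, consider $G_0(H,R)$ in short units, with $R>\lambda$. Let
$h^+$ equal $h$ on the short copies and $0$ on the long ones. This function is
$1$-Lipschitz for $\rho$.

If $L\le L_0$, take $d=\rho$, $t=1$ and $H=\lfloor\log N\rfloor-3$. If
$L>L_0$, take $t$ and $m$ as above, $n=\lfloor\log_5N\rfloor$ and
$H=\lfloor mn/4\rfloor$, and let $d$ be induced by the map $(\Phi,h^+,S/t)$
into $\ell_\infty^n$. This is possible once $n\ge18$.

In both cases the space is $N$-doubling and $L$-linearly connected,
$tH\ge c\Theta$, and gaps have diameter at most $1/t$. The function $h^+$
shows that the tip is at distance at least $H$ from the base. Let $A$ be the
base and let $\eps=H/2$. An arc that $\eps$-follows $A$ misses the tip. But if
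$\alpha\eps\ge1/t$, then every $\alpha\eps$-local $\lambda$-quasi-arc from $a$
to $b$ contains the tip, by Lemma~\ref{lem-force}. Hence
$\alpha<2/(tH)\le C/\Theta$.
\end{proof}

\section{Embeddings and the remaining proofs}\label{sec-embed}

Call a map on one of our graphs \emph{flat} if it is $1$-Lipschitz for $\rho$
and constant on each gap. The height is flat. The foot $a$ lies on a single
edge, and all cells containing this edge have scale $1$. So the function
$\tau_a$ that equals $h$ on this edge and $1$ elsewhere is flat. Define
$\tau_b$ similarly.

\begin{lem}\label{lem-terminal}
For each $v\in\{a,b,o\}$ there is a flat function $e_v$ on $G_j$ that vanishes
at $v$, is at least $1$ at the other two points, and satisfies
$\rho(x,v)\le8e_v(x)$ for all $x$.
\end{lem}

\begin{proof}
With $K=2^j$, we claim that
\begin{equation}\label{eq-est}
\begin{gathered}
 \max\{\rho(a,o),\rho(b,o)\}\le2K-1,\qquad
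 \rho(x,\text{base})\le2h(x)+1,\\
 \rho(x,o)\le8(K-h(x)).
\end{gathered}
\end{equation}
Given this, take $e_a=\max\{h,\tau_a\}$, $e_b=\max\{h,\tau_b\}$ and
$e_o=K-h$.

The claim is clear for $G_0$. Assume it for $G_j$, and consider
$G_{j+1}=G_j(H,R)$ in short units, where $H=2R$. Each foot is within
$R+H(2K-1)=2HK-R$ of the tip. A point $x$ of a long copy is within $2h(x)+R$
of the base. From a point $x$ of a short copy we can go to the base of that
copy, then to a foot, and then down the tree, at total cost at most
$2h(x)+2\le2h(x)+R$.

For points of short copies, the last estimate follows by going to the tip of
the copy and then up the tree. In a long copy $h(x)\le HK/2$, and so
$\rho(x,o)\le(HK+R)+R+H(2K-1)=3HK\le8(HK-h(x))$.
\end{proof}

The next lemma supplies coordinates for one level. The map $F$ in its proof
is in the spirit of Gupta's low-dimensional embeddings of trees~\cite{Gup}.

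\begin{lem}\label{lem-level}
Let $G'=G_j(H,R)$, in short units, and let $m\ge1$. There are a flat map
$\Phi:G'\to\ell_\infty^k$, $k\le2H/m+3$, and a $1$-Lipschitz function $S$,
both vanishing at $a$, $b$ and $o$, with the following properties. Here
$\del(x,y)=\max\{|h(x)-h(y)|,\|\Phi(x)-\Phi(y)\|\}$.
\begin{enumerate}
\item If $x$ and $y$ lie in different copies of $G_j$, each is within
$\rho$-distance $2^{m+4}\del(x,y)$ of a junction.
\item If $v,w$ are words that do not form a gap, then
$\rho(v,w)\le4^{m+2}\del(v,w)$. If $H>R$, this also holds when $v$ is a word
and $w\in\{a,b\}$.
\item $S$ changes by $1$ between the two children of any word, and is constant
on all other gaps.
\end{enumerate}
\end{lem}

\begin{proof}
A map on $G'$ is $1$-Lipschitz if it is $1$-Lipschitz on each copy, for that
copy's own metric, and the image of the base has diameter at most $R$. This
criterion applies directly to each map below. We transfer the functions $e_v$
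to each copy, multiplying them by its scale.

On a copy $Q$, let $S$ be the maximum of $0$ and the functions $1-e_v$, where
$v$ runs over the junctions in $Q$ that are words ending in $0$. Then $S=1$ at
such words and $S=0$ at all other junctions, which gives (3).

We take $\Phi=(E,F)$. Assign to the copies distinct vectors
$\xi_Q\in\{1\}\times[0,1]^{\lceil(H+1)/m\rceil}$ with entries in
$2^{-m}\mathbb Z$. On $Q$, let $e$ be the minimum of $e_v$ over the junctions
$v\in Q$, and put $E=e\,\xi_Q$. This map vanishes at all junctions and is
flat. For $x,y$ in different copies, the first coordinate gives
$|e(x)-e(y)|\le\del(x,y)$. A coordinate in which the two vectors differ then
gives $\max\{e(x),e(y)\}\le2^{m+1}\del(x,y)$. Now (1) follows from
Lemma~\ref{lem-terminal}.

Let $K=2^j$. For $1\le i\le H$ put $y_i=(H-i)K$ and
\[
 g_i(y)=\min\{R+y,\ \max\{y_i-y,0\}\}.
\]
Write $i=(l-1)m+r$ with $1\le r\le m$, and let $f_i$ be $4^{-r}$ times the
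$l$th unit vector of $\ell_\infty^{\lceil H/m\rceil}$. Let
$\sigma_i(v)=\pm1$ encode the $i$th letter of $v$. On the short copy with tip
$v$ define
\[
 F(x)=\sum_{i\le|v|}\sigma_i(v)\,g_i(h(x))\,f_i .
\]
Since $g_i(y_i)=0$, these definitions agree at junctions. On each short copy
$F$ is a $\frac13$-Lipschitz function of the height, and $\|F\|\le R/3$ at the
leaves. Put $F(a)=F(b)=0$, and on the long copy with feet $v_i,v_{i+1}$ put
\[
 F=F(v_i)+\min\{1,e_{v_i}/R\}\bigl(F(v_{i+1})-F(v_i)\bigr).
\]
Then $F$ is flat.

To prove (2), let $|v|\ge|w|$, $\del=\del(v,w)$ and $y=h(w)$. Let $v'$ be the
prefix of $v$ of length $|w|$. Then $\rho(v,v')\le2\del$ by \eqref{eq-est},
and $\|F(v')-F(w)\|\le2\del$. We may assume that $v'\ne w$, and that they
first differ in the $i$th letter. As $g_i$ is non-increasing in $i$, the
$i$th term dominates its coordinate of $F(v')-F(w)$, and we get
$g_i(y)\le2\cdot4^m\del$. Going either up to the prefixes of length $i$, which
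form a gap, or down to the base, we find
\[
 \rho(v',w)\le\min\{4(y_i-y)+1,\ 4y+R\}\le4g_i(y)+1 .
\]
If $|v|>|w|$ then $\del\ge1$. Otherwise $i<|w|$, since $\{v,w\}$ is not a gap,
and so $g_i(y)\ge1$. In both cases $1\le2\cdot4^m\del$, and
$\rho(v,w)\le(2+10\cdot4^m)\del\le4^{m+2}\del$.

Finally let $w\in\{a,b\}$, $y=h(v)$ and $H>R$. The first coordinate of $F$
gives $g_1(y)\le6\del$. As $y_1\ge R$, we have $R\le y+g_1(y)\le7\del$, so
$\rho(v,w)\le2y+R\le9\del$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-coord}]
For $1\le j\le q$, the cells of level $j$ cover $G_q$ and meet only at feet
and tips. Transfer the maps of Lemma~\ref{lem-level} to these cells by
scaling, to obtain maps $\Phi_j$ and $S_j$ on $G_q$. Define $\Phi_0$ in the
same way from the function on $G_0$ that is $\min\{h,1-h\}$ on one edge and
$-\min\{h,1-h\}$ on the other. All these maps are $1$-Lipschitz, because the
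base of a cell of higher level is a union of bases of level $j$ with the same
scale, and these have the same image. Put
\[
 \Phi=(h,\Phi_0,\dots,\Phi_q),\qquad S=(S_1,\dots,S_q,\tau_a).
\]
The dimension count and (1) are immediate. So is (2), since $\Phi_j$ and $S_j$
vanish at the feet of all cells of level at least $j$.

For (3), write $\del(x,y)=\|\Phi(x)-\Phi(y)\|$ and abbreviate this to $\del$.
Let $Q$ be a cell of least level containing $x$ and $y$. If they lie on one
edge, then $\rho(x,y)\le\del$. Otherwise there are points $x^*,y^*$ with
$\rho(x,x^*),\rho(y,y^*)\le2^{m+4}\del$ that are junctions of $Q$, or vertices
of $Q$ if its level is $0$. This follows from Lemma~\ref{lem-level}(1), or
from the definition of $\Phi_0$.

Either $\{x^*,y^*\}$ is a critical pair, or
$\rho(x^*,y^*)\le4^{m+2}\del(x^*,y^*)$. Indeed, if they are the two feet of
$Q\ne G_q$, apply Lemma~\ref{lem-level}(2) in the cell one level above $Q$. If
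they are not the two feet of $Q$, apply it in $Q$, or use $h$ when $Q$ has
level $0$.

In the second case (3) follows from $\del(x^*,y^*)\le2^{m+6}\del$. In the
first case it follows from
\[
 \rho(x^*,y^*)\le\|S(x^*)-S(y^*)\|\le\|S(x)-S(y)\|+2^{m+5}\del .
\]

For $G_0(H,R)$ take $\Phi=(h,\Phi_0,\Phi_1,\tau_a,\tau_b)$ and $S=S_1$. If
$w\in\{a,b\}$ and $v$ is any other junction, then
$\rho(v,w)\le2h(v)+1\le3\del(v,w)$. So the hypothesis $H>R$ is not needed, and
the same proof applies.
\end{proof}

For the second embedding we put the graph in general position at random;
compare Matou\v{s}ek's low-dimensional embeddings~\cite{Mat}.

\begin{proof}[Proof of Proposition~\ref{prop-random}]
Rescale $G_q$ so that its smallest cells have scale $2$. The vertices then
have even heights, and the tip has height $T=2^{(q+1)(q+2)/2}\le2^{2M}$.
Subdivide the edges at all integer heights. There are now at most $2^{7M}$
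edges and at most $2^{7M}$ vertices, and each edge spans a \emph{layer}
between two consecutive integer heights. Put $\eta=2^{-2-20M/(n-2)}$, so that
\eqref{eq-large} reads $t\ge4T/\eta$.

A vertex is a non-empty word of at most one cell, and then it has degree $3$.
So the critical pairs are disjoint, and their points have degree at most $3$.
Partition the vertices into \emph{classes}: the critical pairs, and
singletons. Give the classes independent uniformly distributed positions $z$
in the unit ball of $\R^{n-1}$, and extend $z$ to each edge affinely in the
height. With positive probability,
\begin{itemize}
\item distinct classes have positions at least $\eta$ apart, and
\item two edges of one layer that meet no common class have positions at
least $\eta$ apart at each height.
\end{itemize}
Indeed, two given classes fail with probability at most
$\eta^{n-1}\le2^{-20M}$. For two given edges, the difference of positions is a
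$4$-Lipschitz function of the height. So if they fail, it has norm at most
$2\eta$ at one of at most $4/\eta$ fixed heights. At a fixed height one of the
four independent endpoints has coefficient at least $1/2$, so this has
probability at most $(4\eta)^{n-1}$. The total probability of failure is thus
at most $2^{14M}\cdot17\cdot2^{-20M}<1$.

Fix a successful choice, and consider a critical pair $\{v,w\}$ of size $u$.
For each edge at $v$ and each edge at $w$ in the same layer, the two far
endpoints are distinct subdivision vertices, and the difference of their
positions spans a line. There are at most nine such lines. As $n-1\ge2$, some
direction makes an angle at least $\pi/18$ with all of them. Move $z(w)$ by
$u/t\le\eta/4$ in this direction. Do this for all critical pairs, and extend
affinely again. The two separation properties persist with $\eta/2$ in place
of $\eta$.

Let $d$ be the pull-back of the Euclidean distance by $(z,h)$. Critical pairs
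of size $u$ have diameter $u/t$, and $d\le4\rho$ since the image of $z$ has
diameter at most $3$. It remains to show that $\rho(x,y)\le240t\del$, where
$\del=d(x,y)$. By \eqref{eq-est}, $\rho\le16T\le4t\eta$, so we may assume that
$\del<\eta/60$. Slide $x$ and $y$ along edges, through a total $\rho$-distance
at most $\del$, to points $x',y'$ of equal height. Then
$d(x',y')\le5\del<\eta/2$, and we may assume that $x'\ne y'$.

If $x',y'$ are vertices, they form a critical pair, so
$\rho(x',y')\le5t\del$. Otherwise they lie on two edges of one layer that meet
a common class, at height difference $\theta\in(0,1)$ from it. Let $\Delta_0$
be the difference of positions at that end of the layer, and $\Delta_1$ the
difference at the other end, so $|\Delta_1|\ge\eta$. As $\sin(\pi/18)>1/6$,
\[
 5\del\ge|(1-\theta)\Delta_0+\theta\Delta_1|
 \ge\tfrac16\max\{(1-\theta)|\Delta_0|,\ \theta|\Delta_1|\}.
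\]
Hence $\theta\le30\del/\eta<1/2$ and $|\Delta_0|\le60\del$, so
$\rho(x',y')\le2\theta+t|\Delta_0|\le120t\del$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-hilbert}]
We first embed $(G_0(R^2,R),\rho)$ in an $L_1$ space with distortion
independent of $R$. Use short units. The short copies form a binary tree
$\mathcal T$ with edges of length $1$.

For $x\in\mathcal T$, let $F(x)\in L_1(\mathcal T)$ be the indicator function
of the segment of length $\min\{R+h(x),R^2-h(x)\}$ that goes up from $x$. Put
$F(a)=F(b)=0$, and extend $F$ to each long copy affinely in arc length. Let
$E$ vanish on $\mathcal T$ and wrap each long copy, at unit speed, once around
the boundary of the square $[0,R/2]^2$ in its own coordinate plane of
$\ell_1$, starting at $0$. Both maps have norm at most $R$ on the base. It
follows that $\Psi=(h,F,E,R\tau_a)$ is $C$-Lipschitz for the sum norm.

Let $\del=\|\Psi(x)-\Psi(y)\|$; we show that $\rho(x,y)\le C\del$. The map $E$
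shows that either $\rho(x,y)\le2\del$, or both points are within $2\del$ of
$\mathcal T\cup\{a,b\}$. So we may assume that both lie in this set. If
$\{x,y\}=\{a,b\}$, use $\tau_a$. If $x\in\mathcal T$ and $y\in\{a,b\}$, then
$\rho(x,y)\le h(x)+R\le2h(x)+\|F(x)\|$. If both lie in $\mathcal T$, move the
lower one up by at most $\del$ so that $h(x)=h(y)$. If their upward paths
then meet after length $r$, we have
$\rho(x,y)\le2\min\{r,R+h(x)\}\le\|F(x)-F(y)\|$.

For $R=2,3,\dots$, let $Y_R$ be $(G_0(R^2,R),\rho)$ rescaled to diameter
$2^{-R}$. Glue the second foot of $Y_R$ to the first foot of $Y_{R+1}$, and
complete the result by adding one limit point. This space $Y$ is compact and
$1$-linearly connected, and it embeds with distortion $C$ in the
$\ell_1$-sum of the spaces above, hence in $L_1$. An arc from the first foot
of $Y_2$ to the limit point crosses every $Y_R$, so by \eqref{eq-none} it is
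not a quasi-arc.

By Schoenberg's theorem~\cite{Sch}, for $0<\theta\le1/2$ the space $L_1$ with
the metric $\|x-y\|^\theta$ embeds isometrically in Hilbert space. The image
of $Y$ is $C^\theta$-linearly connected, and it has the same quasi-arcs as
$Y$, with different constants. Choose $\theta$ with $C^\theta\le L$.
\end{proof}

\emph{Remark:} For subsets of Euclidean $\R^n$, we have not determined whether
the bound $CnL\log(2L)$ is sharp when $n=2$, or when $L$ is much smaller
than $n$.

\end{document}
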